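\documentclass[a4paper]{amsart}

\usepackage{times,amssymb,a4wide}

\swapnumbers

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A M\"untz Theorem for Volterra Operators]%
{A M\"untz Theorem for Iterates of Volterra Operators on $L^p(0,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We ask when the Volterra convolution operator $V_k$ on $L^p(0,1)$ is
  unicellular, that is, has no closed invariant subspaces except the spaces
  $L^p(a,1)$. Let $\lambda_n$ be the saddle point in the Laplace transform
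  estimate for $\|V_k^n\|$. For all self-decomposable kernels, and for kernels
  which are flat at $0$ and regular in a sector, we prove that $V_k$ is
  unicellular if and only if it is cyclic, and that this happens if and only if
  $\sum1/\lambda_n=\infty$. In particular, the kernel $\exp(-|\log t|^\beta)$
  gives a unicellular operator precisely when $\beta\leq2$. Some regularity is
  indispensable: we construct unicellular $V_k$ whose iterates decay
  arbitrarily fast, and cyclic $V_k$ which are not unicellular.
\end{abstract}

\maketitle

\section{Introduction}

The iterates of the operator
$$(V_ku)(t)=\int_0^tk(t-s)u(s)\dd s$$
on $L^p(0,1)$ are well understood when $k$ behaves like a power of $t$ near $0$.
For $k(t)=t^rf(t)$, with $r>-1$, $f(0)\neq0$ and $f$ differentiable at $0$,
Eveson~\cite{Eveson} proved that $V_k^n$ is asymptotically a multiple of the
rank $1$ operator with kernel $\e^{\lambda(t-s)}$, where $\lambda=(r+1)n+O(1)$.
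He suggested that such information might be used to study cyclic behaviour.

The basic question about that behaviour is much older. The operator $V$ with
kernel $1$ is unicellular~\cite{Agmon,Donoghue,Kalisch}, and one would like to
know which $V_k$ share this property. It is enough that the convolution powers
of $k$ span a dense subspace of $L^1(0,1)$; see Daniel~\cite{Daniel} for a
related equivalence. Sufficient conditions, and examples showing that
$0\in\supp k$ is not sufficient, are found in the work of
Kalisch~\cite{Kalisch}, Ginsberg and Newman~\cite{GN}, Frankfurt and
Rovnyak~\cite{FR75,FR78} and Potts~\cite{Potts}. As far as we know, the positive
results concern kernels which are not flat at $0$, the negative ones concern
particular families, and the point of transition has not been located.

We show here that the transition is governed by M\"untz's condition on the
exponents of the iterates. Let $\lambda_n$ be the value of $x$ which optimises
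the estimate
\begin{equation}\label{eq:bound}
  \|V_k^n\|_p\leq\e^xL(x)^n\quad(x\geq0),\qquad
  L(x)=\int_0^1|k(t)|\e^{-xt}\dd t.
\end{equation}
For the kernels of \cite{Eveson} this is again $(r+1)n+O(1)$. Our main result,
Theorem~\ref{thm:main}, is that
$$V_k\text{ is unicellular}\iff V_k\text{ is cyclic}\iff
  \sum\frac1{\lambda_n}=\infty$$
for two classes of kernels. The first consists of all self-decomposable
probability densities whose support starts at $0$, with no assumption of
smoothness or growth. The second consists of kernels which are flat at $0$ and
satisfy a regularity condition in a sector; for these the criterion reads
$$\int_0\frac{k(t)}{t^2k'(t)}\dd t=\infty.$$
Divergence of this integral is sufficient as soon as $tk'(t)/k(t)$ increases to
$\infty$ as $t\downarrow0$. Thus unicellularity persists well into the flat
range, and is lost just beyond $\exp(-\log^2t)$. For kernels which are not flat
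we need no differentiability at all (Theorem~\ref{thm:nonflat}).

Both halves of the proof study the equation $K(z)=w$, where $K$ is the Laplace
transform of $k$. The use of $K$, and the principle that failure of univalence
obstructs generation, are classical~\cite{NSS,FR75}. For flat kernels the
equation typically has many solutions, and the problem is to decide whether they
are close enough together to matter. If the series diverges, a barrier argument
in the spirit of Wiman--Valiron theory finds a $w$ for which one solution
dominates. If it converges, a map permuting the solutions produces an
annihilator for any given orbit.

We do not characterise unicellularity for arbitrary kernels, and
Section~\ref{sec:irregular} shows that our criterion cannot do so. No rate of
decay of $\|V_k^n\|$ excludes unicellularity, even for $k\geq0$, and a cyclic
$V_k$ need not be unicellular.

\section{Notation}

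We fix $p\in[1,\infty)$. A \emph{kernel} is a complex function
$k\in L^1(0,1)$, extended by zero unless we say otherwise. We write $k^{*n}$ for
its convolution powers, and $P(k)$ for the value in the convolution algebra
$L^1(0,1)$ of a polynomial $P$ without constant term. If the functions $P(k)$
are dense in $L^1(0,1)$, we call $k$ a \emph{generator}. An operator is
\emph{unicellular} if its closed invariant subspaces are totally ordered by
inclusion. Monotonicity is meant in the weak sense, and $C$ denotes a constant
which may change from line to line.

\begin{lem}\label{lem:basic}
  If $k$ is a generator then $V_k$ is unicellular. If $V_k$ is unicellular then
  it is cyclic, and for each $f\in L^p(0,1)$ the vector $V_kf$ lies in the
  closed span of $\{V_k^nf:n\geq2\}$.
\end{lem}
\begin{proof}
  If $k$ is a generator, then $V$ is a norm limit of polynomials in $V_k$, and
  the closed invariant subspaces of $V$ are the spaces
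  $L^p(a,1)$~\cite{Donoghue}. These spaces are invariant for every $V_k$, and a
  closed subspace comparable with all of them is one of them. Finally, the
  function $1$ belongs to no proper $L^p(a,1)$, and none of these spaces has
  codimension $1$ in another.
\end{proof}

We shall use two classical facts. The first is Titchmarsh's theorem,
$\inf\supp(f*g)=\inf\supp f+\inf\supp g$ on the half-line. The second is that
the Laplace transform $F$ of $f\in L^1(0,\infty)$ satisfies
\begin{equation}\label{eq:type}
  \limsup_{x\to\infty}x^{-1}\log|F(x)|=-\inf\supp f.
\end{equation}
Note also that if $k\in L^s(0,\delta)$ for some $s>1$ and $\delta>0$, then some
$k^{*N}$ is in $L^2(0,1)$. This follows from the binomial theorem and Young's
inequality, because $k\chi_{(\delta,1)}$ is nilpotent.

If $0\in\supp k$ then $-L'/L$ decreases strictly to $0$. So for large $n$ the
right-hand side of \eqref{eq:bound} is least at the point $\lambda_n$ where
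$-L'/L=1/n$. The number of $\lambda_n\leq x$ is $L(x)/|L'(x)|+O(1)$, and hence
\begin{equation}\label{eq:series}
  \sum\frac1{\lambda_n}=\infty\iff\int^\infty\frac{L(x)}{x^2|L'(x)|}\dd x=\infty.
\end{equation}

A \emph{model} is a non-zero function $k_0\geq0$ on $(0,\infty)$ whose Laplace
transform $K_0$ converges for $\re z>0$. We write $\E_x$ for expectation with
respect to the \emph{tilted density} $k_0(t)\e^{-xt}/K_0(x)$, and put
$$m(x)=\E_xt=-K_0'(x)/K_0(x),\qquad\psi(x)=xm(x).$$
The variance of the tilted density is $-m'(x)$, so $m$ is decreasing. If this
density is at least $\alpha/|I|$ on an interval $I$, then for $0<\xi\leq x$ the
function $k_0(t)\e^{-\xi t}-\alpha K_0(x)\chi_I(t)/|I|$ is non-negative.
Therefore, with an absolute constant $c_0>0$,
\begin{equation}\label{eq:loss}
  K_0(\xi)-|K_0(\xi+\ii y)|
  \geq\alpha K_0(x)\left(1-\left|\frac{\sin(|I|y/2)}{|I|y/2}\right|\right)
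  \geq c_0\alpha K_0(x)\min(1,|I|^2y^2).
\end{equation}

\section{Kernels which generate $L^1(0,1)$}

By a \emph{gauge} we mean a continuous decreasing function
$\eta:[1,\infty)\to(0,1]$ with $x\eta(x)$ increasing, together with a closed set
$S\subseteq[1,\infty)$ such that
$$\int_S\frac{\eta(x)}x\dd x=\infty,\qquad\eta(x)\geq x^{-1/4}\quad(x\in S).$$
Once $x\in S$ has been chosen, we abbreviate $\eta(x)$ to $\eta$. The first
lemma is where divergence is used.

\begin{lem}\label{lem:touch}
  Let $G$ be continuous on $\re z\geq0$ and holomorphic on $\re z>0$, with
  $|G|\leq1$ and $\limsup_{x\to\infty}x^{-1}\log|G(x)|=0$. Given a gauge and
  $\kappa>0$, there are arbitrarily large $x\in S$ such that
  $|G(x)|\geq\e^{-\kappa x}$ and
  $$\log\left|\frac{G(\xi+\ii y)}{G(x)}\right|\leq
    \kappa\bigl(x-\xi+\eta^2x+\eta x\log(1+|y|/x)\bigr)$$
  whenever $x/2\leq\xi\leq x$ and $y\in\R$.
\end{lem}
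\begin{proof}
  Let $\eps>0$, and choose $x_1\geq1$ with $\log|G(x_1)|>-\eps x_1$. Given any
  $R>x_1$, choose $S'=S\cap[R,R']$ so that $\int_{S'}\eta(t)t^{-1}\dd t=1$, and put
  $$W(z)=\int_{S'}g(z,t)\eta(t)\dd t,\qquad
    g(z,t)=\log\left|\frac{z+t}{z-t}\right|.$$
  This potential is continuous, is harmonic in the half-plane off $S'$, and
  vanishes on the imaginary axis and at infinity. Since $g(x_1,t)\geq2x_1/t$ on
  $S'$, the function $\log|G|+\eps W$ is positive at $x_1$. By the maximum
  principle it attains its supremum at some $x\in S'$. Thus
  $$\log|G(x)|>-\eps W(x),\qquad\log|G(z)/G(x)|\leq\eps(W(x)-W(z)).$$
  It remains to estimate $W$ with absolute constants, since we can then take
  $\eps$ to be a small multiple of $\kappa$. We use the normalisation of $S'$
  and the inequality $\eta(t)\leq\eta\max(1,x/t)$.

  First, $g(x,t)\leq4x/t$ for $t>2x$, so
  $$W(x)\leq\int_0^{2x}g(x,t)\max(1,x/t)\dd t+4x\leq Cx.$$
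  Next, let $d=x-\xi\in(0,x/2]$. The difference $g(x,t)-g(\xi,t)$ is negative
  for $t<\xi$, is at most $d/x+\log(1+d/|x-t|)$ for $\xi<t\leq2x$, and is at most
  $3d/t$ for $t>2x$. Since $\log(1+s)\leq\sqrt s$, we obtain
  $$W(x)-W(\xi)\leq Cd+C\eta d\log(1+x/d)\leq C(d+\eta^2x).$$
  Finally, for $z=\xi+\ii y$ with $y>0$,
  $$-\frac{\partial W}{\partial y}
    \leq\eta\int_0^\infty\left(1+\frac xt\right)\frac{4\xi ty}{|z^2-t^2|^2}\dd t
    =\eta\left(2\arctan\frac\xi y+\frac{\pi x\xi}{\xi^2+y^2}\right)
    \leq\frac{C\eta x}{x+y}.$$
  By integration and symmetry, $W(\xi)-W(\xi+\ii y)\leq C\eta x\log(1+|y|/x)$
  for all real $y$.
\end{proof}

For $x\in S$ and a constant $c\in(0,1/2]$, define
$$\ell(y)=\min\{1/\eta,\ \eta+\log(1+|y|/x)\},\qquad
  \Omega_x=\{\xi+\ii y:\xi\geq x-c\eta x\ell(y)\}.$$
Notice that $\ell\geq\eta$ and that $\re z\geq x/2$ on $\Omega_x$.

\begin{lem}\label{lem:root}
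  Let $k$ be a kernel with Laplace transform $K$, such that $0\in\supp k$ and
  $k^{*N}\in L^2(0,1)$ for some $N$. Suppose there are a gauge and a constant
  $c$ such that, for all large $x\in S$, we have $K(x)\neq0$, the only zero of
  $K-K(x)$ in $\Omega_x$ is a simple zero at $x$, and
  $$|K'(x)|\leq x|K(x)|,\qquad
    |K(z)-K(x)|\geq|K(x)|/x\quad(z\in\partial\Omega_x).$$
  Then $k$ is a generator.
\end{lem}
\begin{proof}
  Otherwise some non-zero $g\in L^\infty(0,1)$ annihilates every $k^{*n}$. Let
  $T=\sup\supp g$, and let $f$ be the convolution, on the half-line, of
  $g(T-t)\chi_{(0,T)}(t)$ with $k^{*N}\chi_{(0,1)}$. Then $(k^{*n}*f)(T)=0$ for
  all $n\geq0$. The Laplace transform $G$ of $f$ is a product of two $H^2$
  functions, so its $L^1$ norms on vertical lines in the half-plane are bounded.
  By Titchmarsh's theorem and \eqref{eq:type}, after rescaling $g$ we may apply
  Lemma~\ref{lem:touch} to $G$. Let $x$ be a large point provided by that lemma,
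  with $\kappa(1+1/c)=T/2$.

  Choose $X>x$ with $|K|\leq|K(x)|/2$ on $\re z=X$. By Laplace inversion, the
  integral of $\e^{Tz}GK^n$ along this line vanishes for all $n\geq0$. Summing a
  geometric series gives
  $$\int_{\re z=X}\e^{Tz}G(z)\frac{K(x)}{K(x)-K(z)}\dd z=0.$$
  We can move the contour to $\partial\Omega_x$, because $G$ and $K$ tend to zero
  at infinity. The only residue is at $x$, and the hypotheses give
  \begin{equation}\label{eq:residue}
    1\leq x^2\int_{\partial\Omega_x}\e^{-T(x-\re z)}
      \left|\frac{G(z)}{G(x)}\right||\mathrm{d}z|.
  \end{equation}
  Where $\ell(y)=1/\eta$ the contour lies on $\re z=(1-c)x$, and its
  contribution to the integral is at most $C\e^{-Tcx+\kappa x}\leq C\e^{-Tcx/2}$.
  Elsewhere $x-\re z=c(\eta^2x+\eta x\log(1+|y|/x))$ and
  $|\mathrm{d}z|\leq2\dd y$. By Lemma~\ref{lem:touch}, this part contributes at most
  $$2\e^{-Tc\eta^2x/2}\int_\R(1+|y|/x)^{-Tc\eta x/2}\dd y\leq4x\e^{-Tc\sqrt x/2}.$$
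  For large $x$ these estimates contradict \eqref{eq:residue}.
\end{proof}

Comparison with a model gives conditions which are easier to check.

\begin{lem}\label{lem:model}
  Let $k$ be a kernel such that $0\in\supp k$ and $k^{*N}\in L^2(0,1)$ for some
  $N$. Suppose there are a model $k_0$, a gauge and a constant $A\geq2$ such
  that, for large $x\in S$ and $z=\xi+\ii y$ with $x/2\leq\xi\leq x$, writing
  $\theta=|y|/x$,
  \begin{enumerate}
  \item[(a)] $\eta xm(x)\geq1/A$ and $K_0(\xi)\leq K_0(x)\exp(A(x-\xi)/(\eta x))$;
  \item[(b)] $|K_0(z)|\leq K_0(\xi)-A^{-1}K_0(x)\min(1,\theta^2/\eta)$;
  \item[(c)] $|K_0(z)|\leq AK_0(\xi)\e^{-\ell(y)/A}$;
  \item[(d)] $\int_0^\infty|k-k_0|\e^{-xt/2}\dd t=o(\eta K_0(x))$ as $x\to\infty$ in $S$.
  \end{enumerate}
  Then $k$ is a generator.
\end{lem}
\begin{proof}
  By (a), $\E_x\e^{\eta xt/2}\leq\e^{A/2}$. Hence for $|z-x|\leq\eta x/4$,
  $$K_0(z)/K_0(x)=\E_x\e^{-(z-x)t}=1-m(x)(z-x)+O\bigl(|z-x|^2/(\eta x)^2\bigr).$$
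  There is therefore $b\in(0,1/4]$, depending only on $A$, such that
  \begin{equation}\label{eq:local}
    |K_0(z)/K_0(x)-1|\geq|z-x|/(2A\eta x)\qquad(|z-x|\leq b\eta x).
  \end{equation}
  We shall take $c$ small in terms of $A$. Let $z=\xi+\ii y\in\Omega_x$. If
  $\xi>x$ then $|K_0(z)|<K_0(x)$, so assume $\xi\leq x$. By (a),
  $K_0(\xi)\leq\e^{Ac\ell}K_0(x)$. There are three cases.

  If $\theta\leq b\eta/2$, then $x-\xi\leq2c\eta x$ and \eqref{eq:local} applies
  provided $c\leq b/4$. If also $z\in\partial\Omega_x$, its right-hand side is
  at least $c\eta/(2A)$.

  If $\ell>\ell_0=2A\log2A$, then (c) gives $|K_0(z)|\leq K_0(x)/2$ provided
  $c\leq1/(2A^2)$.

  If $\theta>b\eta/2$ and $\ell\leq\ell_0$, then $\ell\leq\eta+\theta\leq3\theta/b$.
  So $\min(1,\theta^2/\eta)\geq c_1\ell$ with $c_1=\min(1/\ell_0,b^2/6)$, and for
  small $c$ condition (b) gives
  $$|K_0(z)|/K_0(x)\leq\e^{Ac\ell}-c_1\ell/A\leq1-c_1\eta/(2A).$$

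  It follows that the only zero of $K_0-K_0(x)$ in $\Omega_x$ is a simple zero at
  $x$, and that $|K_0-K_0(x)|\geq c_2\eta K_0(x)$ on $\partial\Omega_x$, with
  $c_2>0$ fixed. By (d), $K-K_0=o(\eta K_0(x))$ uniformly on $\re z\geq x/2$.
  Both transforms vanish at infinity in $\Omega_x$, so Rouch\'e's theorem
  transfers these conclusions to $K-K(x)$, with $c_2/2$ in place of $c_2$.
  Lastly, (a) implies $m(x)\leq A/(\eta x)$, and Cauchy's estimate for $K-K_0$
  then shows that $K'(x)/K(x)$ is bounded. Now apply Lemma~\ref{lem:root}.
\end{proof}

Our first application is to kernels which are not flat. For smooth kernels its
conclusion is covered by the earlier work cited above. A function $f$ is
\emph{almost increasing} if $f(s)\leq Cf(t)$ whenever $s<t$.

\begin{thm}\label{thm:nonflat}
  Let $k_0\geq0$ on $(0,\delta)$. Suppose $t^{1-\eps}k_0(t)$ is almost
  increasing for some $\eps>0$, and $\limsup_{t\to0}t^{-N}k_0(t)>0$ for some
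  $N\geq0$. If $k(t)/k_0(t)$ has a finite non-zero limit at $0$, then $k$ is a
  generator.
\end{thm}
\begin{proof}
  We may take the limit to be $1$. Halve $\delta$ and put $k_0=0$ beyond
  $\delta$. Since $k_0(t)\leq Ct^{\eps-1}$, some power of $k$ is in $L^2(0,1)$.
  The hypotheses give $K_0(X)\geq X^{-N-1}/C$ for arbitrarily large $X$, and for
  these $X$,
  $$\int_1^X\log\frac{K_0(x/2)}{K_0(x)}\frac{\mathrm{d}x}x
    \leq C-\log2\cdot\log K_0(X)\leq C+(N+1)\log2\cdot\log X.$$
  The integrand is positive, so $\eta=1$ and
  $S=\{x\geq1:K_0(x/2)\leq2^{N+2}K_0(x)\}$ form a gauge.

  For $x\in S$, let $q$ be the density of $s=xt$ under $\E_x$. Since
  $\E_x\e^{s/2}\leq2^{N+2}$, at least half the mass of $q$ lies in a fixed
  interval $(0,s_0)$. Also $s^{1-\eps}\e^sq(s)$ is almost increasing on
  $(0,\delta x)$, with a constant independent of $x$. Hence for large $x$, $q$ has
  a fixed positive lower bound on $[s_0,s_0+1]$. This gives the first part of (a)
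  and, by \eqref{eq:loss}, gives (b). The second part of (a) follows from the
  convexity of $\log K_0$, and (c) is trivial because $\ell=1$. The integral in
  (d) is $o(K_0(x/2))$, which is $o(K_0(x))$ on $S$.
\end{proof}

This covers every non-negative increasing kernel which is not flat at $0$, and
every kernel asymptotic to a regularly varying function of index greater than
$-1$.

\section{Operators with no cyclic vector}

The result of this section requires no positivity.

\begin{thm}\label{thm:noncyclic}
  Let $K$ be the Laplace transform of an integrable extension of $k$ to
  $(0,\infty)$. Suppose $\gamma:[0,\infty)\to[1,\infty)$ is continuous and
  increasing, that $\int_1^\infty\gamma(r)r^{-2}\dd r<\infty$, and that
  $$K(z)\neq0\quad\text{and}\quad
    \frac1{\gamma(|z|)}\leq\left|\frac{K'(z)}{K(z)}\right|\leq1
    \qquad\text{whenever }\re z\geq\gamma(|z|).$$
  Then $V_k$ is not cyclic on $L^p(0,1)$.
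\end{thm}
\begin{proof}
  We first construct a map $\sigma$ with $K\circ\sigma=K$. Let
  $$D=\{z:\re z\geq R+100\gamma(4|\im z|)\},$$
  and let $\Gamma$ be its boundary, oriented upwards. Since $\gamma(r)=o(r)$, we
  can choose $R$ so that $\re z\geq100\rho_z$ on $D$, where
  $\rho_z=\gamma(2|z|)$. As $\gamma$ is monotone,
  $\int_\Gamma|z|^{-2}|\mathrm{d}z|<\infty$.

  For $z\in D$, the disc $|\zeta-z|\leq50\rho_z$ lies in the region of the
  hypothesis, and on it $|z|/2\leq|\zeta|\leq2|z|$ and $|K/K'|\leq\rho_z$. The
  flow $\sigma_s$ of the equation
  $$\frac{\mathrm{d}\zeta}{\mathrm{d}s}=2\pi\ii\frac{K(\zeta)}{K'(\zeta)}$$
  is thus defined and holomorphic on $|\zeta-z|<40\rho_z$ for $-1\leq s\leq1$,
  and moves these points by at most $7\rho_z$. Put $\sigma=\sigma_1$ and
  $\sigma^{-1}=\sigma_{-1}$. Along the flow $\log K$ increases by $2\pi\ii s$.
  Using $|K'/K|\leq1$ and Cauchy's estimate, we find that for $z\in D$,
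  \begin{equation}\label{eq:sigma}
    K(\sigma z)=K(z),\qquad2\pi\leq|\sigma z-z|\leq7\rho_z,\qquad|\sigma'(z)|\leq2.
  \end{equation}

  Let $w(r)=200\gamma(8r)+4\log(2+r)$. By the hypothesis on $\gamma$, there is an
  outer function $E$ on the right half-plane with boundary modulus
  $\e^{-w(|y|)}$, and $\log|E(x)|=o(x)$ as $x\to\infty$. The set
  $\{\ii y:|y|\geq|\zeta|\}$ has harmonic measure $1/2$ at $\zeta$, so
  $|E(\zeta)|\leq\e^{-w(|\zeta|)/2}$. In particular,
  \begin{equation}\label{eq:E}
    |E(\zeta)|\leq4|z|^{-2}\e^{-100\gamma(4|z|)}\qquad
    (z\in D,\ |\zeta-z|\leq7\rho_z).
  \end{equation}

  Now take any $u\in L^p(0,1)$, with Laplace transform $U$. For $j=0,1$, put
  $E_j(z)=z^{-j}E(z)$ and
  \begin{align*}
    F_j(z)&=\e^{z/2}U(z)U(\sigma^{-1}z)E_j(z),\\
    H_j(z)&=\e^{z/2}U(\sigma^{-1}z)E_j(z)
            -\e^{(\sigma z)/2}U(\sigma z)E_j(\sigma z)\sigma'(z).
  \end{align*}
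  Then $UH_j=F_j-(F_j\circ\sigma)\sigma'$. By \eqref{eq:sigma} and \eqref{eq:E},
  $H_j=O(|z|^{-2}\e^{\re z/2})$ on $D$ and $H_j=O(|z|^{-2})$ on $\Gamma$. Also
  $F_j=O(|z|^{-2})$ within distance $7\rho_z$ of $z\in\Gamma$. We may therefore
  deform $\Gamma$ into $\sigma\Gamma$ through the curves $\sigma_s\Gamma$, and
  since $K\circ\sigma=K$,
  $$\int_\Gamma K^nUH_j\dd z
    =\int_\Gamma K^nF_j\dd z-\int_{\sigma\Gamma}K^nF_j\dd z=0\qquad(n\geq0).$$
  Define bounded functions on $[0,\infty)$ by
  $$g_j(t)=\frac1{2\pi\ii}\int_\Gamma H_j(z)\e^{-zt}\dd z.$$
  Closing the contour to the right shows that $g_j(t)=0$ for $t\geq1/2$. By
  Fubini's theorem, $\int_0^1(V_k^nu)g_j=0$ for every $n\geq0$. So $u$ is not
  cyclic unless $g_0=g_1=0$.

  Suppose that $g_0=g_1=0$. For large real $x$,
  $$0=\int_0^1\e^{xt}g_j(t)\dd t
     =\frac1{2\pi\ii}\int_\Gamma H_j(z)\frac{1-\e^{x-z}}{z-x}\dd z
     =\frac1{2\pi\ii}\int_\Gamma\frac{H_j(z)}{z-x}\dd z+H_j(x),$$
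  where we have closed the contour to the right in the term containing
  $\e^{x-z}$. Thus $H_j(x)=O(1)$. But
  $$(\sigma x)H_1(x)-H_0(x)=\e^{x/2}U(\sigma^{-1}x)E(x)(\sigma x-x)/x,$$
  so $U(\sigma^{-1}x)=O(\e^{-x/3})$ by \eqref{eq:sigma}. The function
  $U\circ\sigma^{-1}$ is therefore bounded by $\|u\|_1$ on the disc
  $|z-x|\leq x/4$ and is $O(\e^{-x/4})$ on its real diameter. The point
  $\sigma x$ is at distance $o(x)$ from the centre, and the two-constants theorem
  gives $U(x)=O(\e^{-x/8})$. By \eqref{eq:type}, $u$ vanishes near $0$, so again
  it is not cyclic.
\end{proof}

\section{Flat kernels}

We call a kernel $k$ \emph{steep} if it is positive and locally absolutely
continuous on some interval $(0,\delta]$, and
$$\varphi(t)=tk'(t)/k(t)$$
increases to $\infty$ as $t\downarrow0$. Nothing beyond integrability is assumed
away from $0$. We take $\delta$ so small that $\varphi\geq0$ on $(0,\delta]$,
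and use the model $k_0(t)=k(\min(t,\delta))$, putting $\varphi=0$ beyond
$\delta$. This model is increasing and log-concave.

A steep kernel is \emph{regular} if, near $0$, it extends to a zero-free
holomorphic function on a sector $|\arg t|<\alpha$ with $\alpha>\pi/2$, and for
some $a\geq0$,
$$t\varphi'(t)/\varphi(t)\to-a\qquad\text{uniformly as $t\to0$ in the sector.}$$

We call $k$ \emph{self-decomposable} if it is the restriction to $(0,1)$ of a
probability density $k_0$ with
$$K_0(z)=\exp\left(-\int_0^\infty(1-\e^{-zt})\frac{h(t)}t\dd t\right),$$
where $h\geq0$ is decreasing and $0<\int_0^\infty h(t)(1+t)^{-1}\dd t<\infty$.
These are the densities of the non-degenerate self-decomposable laws on
$[0,\infty)$ with no drift~\cite{Sato}. They include the gamma and one-sided
stable densities, and the densities of all convergent sums of independent
exponential variables. Writing $\nu=-\mathrm{d}h$, we have
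\begin{equation}\label{eq:bernstein}
  \psi(z)=-\frac{zK_0'(z)}{K_0(z)}=z\int_0^\infty\e^{-zt}h(t)\dd t
         =\int_0^\infty(1-\e^{-zt})\dd\nu(t).
\end{equation}

\begin{lem}\label{lem:psi}
  If $k$ is steep or self-decomposable, then $\psi$ is increasing on
  $(0,\infty)$, and $\sum1/\lambda_n=\infty$ if and only if
  $\int^\infty\mathrm{d}x/(x\psi(x))=\infty$. If $k$ is steep then
  $\psi(x)\leq\varphi(1/x)+2$.
\end{lem}
\begin{proof}
  In the self-decomposable case monotonicity is clear from
  \eqref{eq:bernstein}. In the steep case, integration by parts gives
  $\psi(x)=1+\E_x\varphi$. Its derivative is minus the covariance of $t$ and the
  decreasing function $\varphi(t)$, and so is non-negative. In both cases
  $K_0(x)=\e^{-o(x)}$, while $L-K_0$ and $L'-K_0'$ are exponentially small. Thus
  $-L'/L\sim\psi(x)/x$, and we can use \eqref{eq:series}.

  For steep $k$, another integration by parts gives
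  $$\int_{1/x}^\infty xtk_0\e^{-xt}\dd t
    =\int_{1/x}^\infty(1+\varphi)k_0\e^{-xt}\dd t+\frac{k_0(1/x)}{\e x}
    \leq(\varphi(1/x)+2)\int_{1/x}^\infty k_0\e^{-xt}\dd t,$$
  because $k_0$ is increasing. On $(0,1/x)$ we have $xt\leq1$, and the last
  assertion follows.
\end{proof}

\begin{lem}\label{lem:diverge}
  If $k$ is steep or self-decomposable and $\sum1/\lambda_n=\infty$, then $k$ is
  a generator.
\end{lem}
\begin{proof}
  Let $\eta(x)=\psi(1)/\psi(x)$ and
  $$S=\{x\geq1:x\psi'(x)\leq\psi(x)/2,\ \eta(x)\geq x^{-1/4}\}.$$
  The integral of $1/(x\psi)$ over the set where $x\psi'>\psi/2$ is at most
  $2\int_1^\infty\psi'\psi^{-2}\dd x<\infty$. Its integral over the set where
  $\eta<x^{-1/4}$ is also finite. Since $x\eta=\psi(1)/m$ is increasing,
  Lemma~\ref{lem:psi} shows that we have a gauge.

  We check the hypotheses of Lemma~\ref{lem:model}. Condition (a) holds because
  $\eta xm=\psi(1)$ and $K_0(\xi)\leq(x/\xi)^{\psi(x)}K_0(x)$. Condition (d) holds
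  because its left-hand side is exponentially small. For (b) and (c), put
  $v(x)=-x^2m'(x)=\psi(x)-x\psi'(x)$, so that $v\geq\psi/2$ on $S$.

  Suppose $k$ is steep. The tilted density is log-concave with standard
  deviation $s=\sqrt{v(x)}/x$, and is therefore at most $1/s$
  \cite[Lemma~5.5]{LV}. The set where it is at least $1/(8s)$ is an interval. By
  Chebyshev's inequality this interval has mass at least $1/4$, and hence length
  at least $s/4$. Now \eqref{eq:loss} gives (b). Since
  $zK_0(z)=\int\e^{-zt}\dd k_0(t)$ and $k_0$ is increasing,
  $$|K_0(z)|\leq\xi K_0(\xi)/|z|\leq K_0(\xi)(1+\theta^2)^{-1/2},$$
  which gives (c). As $k$ is bounded near $0$, some power of it is in $L^2(0,1)$.

  Suppose $k$ is self-decomposable, and let $z=\xi+\ii y$ with $y>0$. By
  \eqref{eq:bernstein}, $\re\psi(z)\geq\psi(\xi)$ and $\im\psi(z)\leq y\psi'(\xi)$.
  Hence
  $$\frac\partial{\partial y}\log|K_0(z)|=\im\frac{\psi(z)}z
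    \leq-\frac{v(\xi)y}{\xi^2+y^2},\qquad\text{so}\qquad
    |K_0(z)|\leq K_0(\xi)(1+y^2/\xi^2)^{-v(\xi)/2}.$$
  Taking $\xi=1$ and using Plancherel's theorem, we see that some power of $k$ is
  in $L^2(0,1)$. For $x\in S$ and $x/2\leq\xi\leq x$,
  $$v(\xi)=\xi^2\int_0^\infty t\e^{-\xi t}h(t)\dd t\geq v(x)/4\geq\psi(x)/8.$$
  Thus $|K_0(z)|\leq K_0(\xi)(1+\theta^2)^{-\psi(x)/16}$, which gives (b) and (c).
\end{proof}

For the converse we need the behaviour of $K$ close to the imaginary axis.

\begin{lem}\label{lem:saddle}
  If $k$ is a regular steep kernel and $\int_0\mathrm{d}t/(t\varphi(t))<\infty$,
  then $V_k$ is not cyclic.
\end{lem}
\begin{proof}
  Fix $\eps>0$, small in terms of $a$. Choose $\delta$ so that
  $|t\varphi'/\varphi+a|\leq\eps$ for $|t|\leq\delta$ in the sector. Integrating
  along rays and circles gives
  \begin{equation}\label{eq:sector}
    \begin{gathered}
      |\arg\varphi(t)+a\arg t|\leq\eps|\arg t|,\\
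      C^{-1}|t|^{-a+\eps}\leq|\varphi(t)|\leq C|t|^{-a-\eps},\qquad
      |\log k(t)|\leq C|t|^{-a-\eps}.
    \end{gathered}
  \end{equation}
  For large $r$, let $\tau(r)>0$ be the solution of $\varphi(\tau)=r\tau$; it
  decreases to $0$. The derivative of $\log(\varphi(t)/t)$ with respect to
  $\log t$ tends to $-(1+a)$. So by Rouch\'e's theorem, for large $z$ with
  $\re z>0$, the equation $\varphi(t_0)=zt_0$ has a solution
  $$t_0=(1+o(1))\tau(|z|)\exp(-\ii\arg z/(1+a)).$$
  Here and below, estimates are uniform in $\arg z$. Put $N=\varphi(t_0)$, so
  that $|N|\to\infty$. By \eqref{eq:sector} there is a fixed $\beta<\pi/2$ such
  that $|\arg\varphi|\leq\beta$ between the positive axis and the ray through
  $t_0$. In this region $|k|$ increases along rays, and so is bounded.

  In the integrals for $K(z)$ and $-K'(z)$, replace $(0,\delta)$ by the segment
  of length $\delta$ through $t_0$, followed by an arc of $|t|=\delta$. On the
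  arc, $\arg(zt)$ lies between $\arg z$ and $\arg N$. The arc and the interval
  $(\delta,1)$ therefore contribute $O(\e^{-\delta\cos\beta\re z})$.

  On the segment put $t=t_0s$ and $\Lambda(s)=\log k(t_0s)-zt_0s$. Then
  $\Lambda'(1)=0$ and
  $$\Lambda''(s)=-\frac{\varphi(t)}{s^2}\left(1-\frac{t\varphi'(t)}{\varphi(t)}\right).$$
  Since $\eps$ is small, $\re\Lambda$ is concave, with
  $\re\Lambda''\leq-|N|/C$ on $[1/2,2]$. Hence
  $$\re(\Lambda(s)-\Lambda(1))\leq-C^{-1}|N|\min(|s-1|,|s-1|^2)$$
  on the whole segment. Also $\Lambda''(s)=-(1+a+o(1))N$ for $s=1+o(1)$. After
  the substitution $s=1+|N|^{-1/2}s'$, dominated convergence gives, for $j=0,1$,
  $$(-1)^jK^{(j)}(z)=(1+o(1))t_0^{j+1}\e^{\Lambda(1)}\sqrt{\frac{2\pi}{(1+a)N}}
    +O(\e^{-\delta\cos\beta\re z}).$$

  By \eqref{eq:sector}, $|\Lambda(1)|\leq C|z|^{(a+\eps)/(1+a-\eps)}$. Fix $b<1$
  larger than this exponent. For $\re z\geq|z|^b$ and $z$ large, the main terms
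  dominate, so $K(z)\neq0$ and $|K'(z)/K(z)|\sim\tau(|z|)$. The inequalities of
  Theorem~\ref{thm:noncyclic} therefore hold with
  $$\gamma(r)=2/\tau(\max(r,R))+r^b+R$$
  if $R$ is large. Under the substitution $r=\varphi(\tau)/\tau$, the measure
  $\mathrm{d}r/(r^2\tau(r))$ is comparable to $\mathrm{d}\tau/(\tau\varphi(\tau))$.
  So $\int_1^\infty\gamma(r)r^{-2}\dd r<\infty$, and that theorem applies.
\end{proof}

The two halves now fit together.

\begin{thm}\label{thm:main}
  Let $k$ be a self-decomposable kernel or a regular steep kernel, and let
  $1\leq p<\infty$. The following are equivalent:
  \begin{enumerate}
  \item $k$ is a generator of $L^1(0,1)$;
  \item $V_k$ is unicellular on $L^p(0,1)$;
  \item $V_k$ is cyclic on $L^p(0,1)$;
  \item $\sum1/\lambda_n=\infty$.
  \end{enumerate}
  For a regular steep kernel they are also equivalent to
  \begin{enumerate}
  \item[(5)] $\displaystyle\int_0\frac{k(t)}{t^2k'(t)}\dd t=\infty$.
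  \end{enumerate}
  For any steep kernel, regular or not,
  $(5)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$.
\end{thm}
\begin{proof}
  For steep kernels, $(5)\Rightarrow(4)$ by Lemma~\ref{lem:psi}. In both classes,
  $(4)\Rightarrow(1)$ by Lemma~\ref{lem:diverge}, and
  $(1)\Rightarrow(2)\Rightarrow(3)$ by Lemma~\ref{lem:basic}. For regular steep
  kernels, $(3)\Rightarrow(5)$ is Lemma~\ref{lem:saddle}.

  Finally, suppose $k$ is self-decomposable and (4) fails. Let $\gamma_0$ be the
  inverse of the function $x\mapsto x\psi(x)$. Integration by parts and
  Lemma~\ref{lem:psi} give
  $$\int_1^\infty\frac{\gamma_0(r)}{r^2}\dd r
    \leq\gamma_0(1)+\int_{\gamma_0(1)}^\infty\frac{\mathrm{d}x}{x\psi(x)}<\infty.$$
  If $\re z\geq\gamma_0(|z|)$, then by \eqref{eq:bernstein},
  $$\frac1{\gamma_0(|z|)}\leq\frac{\psi(\re z)}{|z|}
    \leq\left|\frac{K_0'(z)}{K_0(z)}\right|\leq m(\re z).$$
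  Since $m(x)\to0$, Theorem~\ref{thm:noncyclic} applies to $K_0$ with
  $\gamma=\max(\gamma_0,R)$ for large $R$. Thus (3) fails.
\end{proof}

In the following examples the formulae need only hold near $0$.

\begin{cor}\label{cor:examples}
  For $\beta>0$, the operator with kernel $\exp(-(\log1/t)^\beta)$ is unicellular
  if $\beta\leq2$, and has no cyclic vector if $\beta>2$. For the kernel
  $\exp(-(\log1/t)^2(\log\log1/t)^\beta)$ the same alternatives hold with
  $\beta\leq1$ and $\beta>1$. For $r\in\R$ and $a,b>0$, the operator with kernel
  $t^r\exp(-bt^{-a})$ has no cyclic vector.
\end{cor}
\begin{proof}
  Theorem~\ref{thm:nonflat} covers the first kernel when $\beta\leq1$. The others
  are regular steep kernels, with $\varphi(t)$ asymptotic to
  $\beta(\log1/t)^{\beta-1}$, $2(\log1/t)(\log\log1/t)^\beta$ and $abt^{-a}$
  respectively.
\end{proof}

A lower bound on the iterates can thus determine the invariant subspaces.

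\begin{cor}\label{cor:norms}
  If $k$ is steep or self-decomposable and $\|V_k^n\|_p\geq\exp(-Cn\log^2n)$ for
  infinitely many $n$, then $V_k$ is unicellular. The exponent $2$ cannot be
  increased.
\end{cor}
\begin{proof}
  For these $n$, \eqref{eq:bound} with $x=n$ gives $-\log K_0(n)\leq C\log^2n$.
  Thus $\int_{\sqrt n}^n\psi(x)x^{-1}\dd x\leq C\log^2n$, and so
  $\psi(\sqrt n)\leq C\log n$. The integral of $1/(x\psi)$ over
  $[n^{1/4},n^{1/2}]$ is then bounded away from zero, and (4) holds. On the other
  hand, for $k(t)=\exp(-(\log1/t)^\beta)$ with $\beta>2$ and $n\geq2$,
  $$\|V_k^n\|_p\geq\|V_k^n1\|_1\geq\frac12\biggl(\int_0^{1/(2n)}k\biggr)^n
    \geq\exp(-Cn\log^\beta n),$$
  and $V_k$ is not cyclic.
\end{proof}

\section{Further remarks on irregular kernels: two counterexamples}
\label{sec:irregular}

Corollary~\ref{cor:examples} might suggest that a sufficiently flat kernel can
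never be a generator. This is false even for non-negative kernels. (For an
existence theorem for generators in a discrete convolution algebra, see
Domar~\cite{Domar}.)

\begin{thm}\label{thm:flat}
  For any positive sequence $(\eps_n)$ there is a generator $k\geq0$ with
  $\|V_k^n\|_p\leq\eps_n$ for all $n\geq1$.
\end{thm}
\begin{proof}
  Choose a continuous increasing $\omega:(0,1]\to(0,1]$ with
  $\omega(1/n)\leq\eps_n/n$, and let $X$ be the positive cone of
  $L^1((0,1),\mathrm{d}t/\omega)$. If $n$ positive numbers have sum at most $1$,
  then one of them is at most $1/n$. So for $k$ of norm at most $1$ in $X$,
  $$\|k^{*n}\|_1\leq n\|k\|_1^{n-1}\int_0^{1/n}k\leq\eps_n.$$
  It is thus enough to find a generator in $X$. Let $X_j$ be the open set of
  $k\in X$ such that $\|P(k)-1\|_1<1/j$ for some $P$. The function $1$ is a
  generator by Weierstrass's theorem, and hence so is every element of
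  $\bigcap_jX_j$. By Baire's theorem we need only show that $X_j$ is dense.

  Let $f\geq0$ be continuous on $\R$, with compact support in $[b,\infty)$ for
  some $b>0$. The restrictions of such functions are dense in $X$. Put
  $g=a^{-1}\chi_{(a,2a)}$ and $\mu=3a/2$. By the renewal density theorem
  \cite[Section~XI.3]{Feller} and scaling, $u_a=\mu\sum_{n\leq1/a}g^{*n}$ tends
  boundedly to $1$ on $(0,1)$ as $a\to0$. Let
  $$Q(g)=\mu\sum_{n\leq1/a}f(n\mu)g^{*n}.$$
  On the half-line each of these $g^{*n}$ is a probability density with mean
  $n\mu$ and variance at most $a$. By uniform continuity,
  $\|Q(g)-fu_a\|_1\to0$. Since $Q(g)$ vanishes on $(0,2b/3)$, it follows that
  $Q(g)\to f$ in $X$.

  Fix a small $a$, and let $k=Q(g)+\rho g$ with $\rho>0$ small. This is a
  polynomial in the nilpotent element $g$, with non-zero linear coefficient.
  Inverting the power series expresses $g$, and hence $u_a$, as a polynomial in
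  $k$. So $k\in X_j$, and $k$ is as close to $f$ as we wish.
\end{proof}

By the theorem of Brodskii and Kisilevskii~\cite{Brodskii}, cyclicity and
unicellularity are equivalent for dissipative Volterra operators with trace class
imaginary part. Theorem~\ref{thm:main} gives the same equivalence for our two
classes, but it fails for convolution operators in general.

\begin{thm}\label{thm:cyclic}
  For each $p\in[1,\infty)$ there is a kernel $k$ such that $V_k$ is cyclic but
  not unicellular on $L^p(0,1)$.
\end{thm}
\begin{proof}
  For $f\in L^p(0,1)$, let $d(k,f)=\inf\{\|P(k)*f\|_p:P(0)=0,\ P'(0)=1\}$. We
  claim that if $k$ vanishes near $0$, $d(k,f)>1$, $v\in L^p(0,1)$ and $\eps>0$,
  then there are a kernel $\tilde k$ vanishing near $0$, a function $\tilde f$
  and a polynomial $Q$ with
  $$\|\tilde k-k\|_1<\eps,\quad\|\tilde f-f\|_p<\eps,\quad
    d(\tilde k,\tilde f)>1,\quad\|Q(\tilde k)*1-v\|_p<\eps.$$
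  Granted this, start with $f=1$ and a large multiple $k$ of $\chi_{(1/2,1)}$.
  Apply the claim repeatedly, letting $v$ run through a dense sequence, with
  $\eps$ decreasing so fast that each approximation survives in the limit. The
  limiting operator has the cyclic vector $1$, and the limiting pair satisfies
  $d(k,f)\geq1$. By Lemma~\ref{lem:basic}, $V_k$ is not unicellular.

  To prove the claim, write $d(k,f)=1+3\delta$, and put $\tau=\eps/3$ and
  $M=2(1+2\delta)/\tau$. Consider $k_1=k+\rho\chi_{(a,1)}$ with $0<\rho<\tau$.
  Choose $J$ with $k^{*J}=0$. If $P(w)=\sum c_nw^n$ and
  \begin{equation}\label{eq:coeff}
    |c_n|\leq M\tau^{-n}\quad\text{for all }n,
  \end{equation}
  then
  $$\|P(k_1)-P(k)\|_1\leq
    M\sum_{0\leq i<J}\|k\|_1^i\sum_{n>i}\binom ni\tau^{-n}\rho^{n-i}=O(\rho),$$
  uniformly in $a$ and $P$. Fix $\rho$ so small that
  $\|P(k_1)*f\|_p\geq1+2\delta$ whenever $P'(0)=1$ and \eqref{eq:coeff} holds. The
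  kernel $k+\rho$ is constant near $0$, so is a generator by
  Theorem~\ref{thm:nonflat}. We can therefore choose $Q$, and then $a$, so that
  $\|Q(k_1)*1-v\|_p<\eps$ and $k$ vanishes on $(0,a)$.

  Take an integer $N>1/a$ and put $s=1/(N+1)$. Let $f_2$ be a multiple of
  $\chi_{(0,s/2)}$ with $\|f_2\|_p=\tau$. Let $k_2$ be a positive multiple of
  $\chi_{(s,s+s')}$ with $\|k_2\|_1=\tau$. If $s'$ is small then, for
  $1\leq n\leq N$, the function $k_2^{*n}*f_2$ is supported in $[ns,(n+1)s)$ and
  has norm at least $\tau^{n+1}/2$. Hence
  $$|||P|||=\max\bigl(\|P(k_1)*f\|_p,\ \|P(k_2)*f_2\|_p\bigr)$$
  is a norm on the polynomials of degree at most $N$ without constant term.
  Moreover $|||P|||\geq1+2\delta$ if $P'(0)=1$: use the first entry if
  \eqref{eq:coeff} holds, and the second if it does not.

  Now let $e_Y(t)=\e^{\ii Yt}$, and put $\tilde k=k_1+e_Yk_2$ and
  $\tilde f=f+e_Yf_2$. If one of $A,B$ is in $L^1(0,1)$ and the other is in
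  $L^p(0,1)$, then $\|A*(e_YB)\|_p\to0$ as $Y\to\infty$. (Integrate by parts for
  smooth functions, and use density.) Also $(e_YA)*(e_YB)=e_Y(A*B)$. It follows
  that $Q(\tilde k)*1\to Q(k_1)*1$ and, for each $P$,
  $$P(\tilde k)*\tilde f=P(k_1)*f+e_Y\bigl(P(k_2)*f_2\bigr)+o(1)$$
  in $L^p(0,1)$. Weak lower semicontinuity of the norm, applied before and after
  multiplication by $e_{-Y}$, gives
  $\liminf_{Y\to\infty}\|P(\tilde k)*\tilde f\|_p\geq|||P|||$. By compactness
  this holds uniformly on the unit sphere of $|||\cdot|||$. Since
  $\tilde k^{*n}=0$ for $n>N$, no other polynomials need be considered. Thus
  $d(\tilde k,\tilde f)>1$ for large $Y$, and the claim is proved.
\end{proof}

\end{document}
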